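\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\HH}{\mathcal{H}}

\title{The Strongest Robust Predictions in Dynamic Games:\\
Forward Induction, Graded Mistakes and Unique Selections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which predictions in a dynamic game survive small misspecifications of what players believe, and of what they deem possible, at all orders? We show that the strongest such predictions are exactly the outcomes of forward induction. First, we construct a solution concept, \emph{graded rationalizability}, that is upper hemicontinuous on the universal space of subjective models and yields the extensive form rationalizable outcomes whenever the payoff structure is commonly known. Second, every upper hemicontinuous solution concept that contains a best reply to each belief it allows must admit all of these outcomes. Third, graded rationalizability has a robust refinement that is generically unique and whose predictions are all uniquely selected by nearby models. The benchmark model need not satisfy any richness assumption. As a corollary, forward induction refines backward induction in outcomes under incomplete information, as conjectured by Piermont and Zuazo-Garin (2021). In general, no refinement of backward rationalizability attains the strongest robust predictions.
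\end{abstract}

\section{Introduction}

On May 4th, 1997, Garry Kasparov resigned the second game of his rematch against Deep Blue. Analysts soon found a line that seemed to save the game by perpetual check. By the usual account, Kasparov had not searched hard for it: a machine that calculates so well would not have left such a line open, so its last moves were evidence that none existed. This is \emph{forward induction}. One finds a reading of the opponent's past moves under which they were not mistakes, and acts on that reading. How safe this is depends on the size of the mistake that one refuses to attribute. Overlooking a mate in one and overlooking a long sequence of checks are both errors, but they are not equally implausible.

The standard formalization of forward induction, \emph{extensive form rationalizability} \citep{pearce,battigalli}, does not draw this distinction, and \citet{pz} show that it is fragile. In their framework each player has a persistent view of which payoff states are possible, a view of her opponents' views, and so on. An arbitrarily small disagreement can make a move slightly suboptimal in the eyes of the observer. She then stops rationalizing it, and new outcomes appear. \emph{Backward rationalizability} \citep{penta15} is immune to this problem, but some of its outcomes are not uniquely selected by any perturbation. Piermont and Zuazo-Garin therefore ask which solution concept gives the strongest robust predictions. For static games the corresponding question was answered by \citet{wy}. The dynamic versions of \citet{penta12} and \citet{chen} assume \emph{richness}, under which every move can be rationalized and forward induction has no force.

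This paper answers the question for every finite extensive form with perfect recall and without chance moves. A player's \emph{subjective model} consists of a set of contingencies that she deems possible and an initial belief on that set. A contingency specifies utilities and the opponents' subjective models. A profile of models is \emph{standard} if the sets of possible models are commonly known. A solution concept is \emph{robust} if it is upper hemicontinuous and contains a best reply to every initial belief under which the opponents follow it. Our main finding is the following.

\begin{quote}
\emph{At every standard model, the outcomes admitted by all robust solution concepts are exactly the extensive form rationalizable outcomes. A single robust solution concept attains this bound at all standard models.}
\end{quote}

Theorem \ref{thm:upper} constructs that concept. It eliminates strategies at a speed that depends on how wrong they are: an error of size $e$ detected in round $k$ leads to elimination by time $k+1/e$. A surprised player adopts the explanation that survives longest. Elimination times are continuous in the model, so the strategies that are never eliminated form a closed correspondence. At standard models the delays change the order of elimination, but not the outcomes. The fragility of forward induction thus comes from one particular order of elimination.

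Theorem \ref{thm:lower} shows that no robust concept is sharper. It assumes nothing about how players react to surprises, not even sequential rationality. The strategies that a robust concept allows at models agreeing with the benchmark up to order $k$ turn out to form, as $k$ grows, another order of elimination, which may stop too early. Since backward rationalizability is robust, it contains all forward induction outcomes. This proves a conjecture of \citet{pz}.

Theorem \ref{thm:structure} completes the analogy with \citet{wy}. Any minimal robust refinement of our concept is single-valued on an open and dense set, and each of its predictions, at every model, is uniquely selected nearby. Finally, one might expect the strongest robust concept to be found by refining backward rationalizability. Proposition \ref{prop:example} shows that this is impossible in general.

Section \ref{sec:prelim} introduces games and subjective models, and Section \ref{sec:concepts} the solution concepts. Section \ref{sec:results} states the results and their limits. Section \ref{sec:lit} reviews the literature. The proofs are in the appendices.

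\section{Preliminaries}\label{sec:prelim}

\subsection{Dynamic games}

Fix a finite extensive form with perfect recall, no chance moves and a set $I$ of at least two players. Simultaneous moves are allowed. Let $Z$ be the set of terminal histories, $S_i$ the set of pure strategies of player $i$, and $\zeta(s)$ the outcome of profile $s$. Let $Z(s_i):=\{\zeta(s_i,s_{-i}):s_{-i}\in S_{-i}\}$. Then
\begin{equation}\label{eq:allow}
\zeta(s)=z\quad\Longleftrightarrow\quad z\in Z(s_j)\text{ for every }j\in I.
\end{equation}

The set $H_i$ consists of $i$'s information sets and an ex ante stage $h^0$, at which no action is taken. It is a tree under precedence $\prec$, with root $h^0$. Let $S_i(h)$ and $S_{-i}(h)$ be the sets of own strategies and opponents' profiles that allow $h$, and let $H_i(s_i):=\{h\in H_i:s_i\in S_i(h)\}$. By perfect recall, $s$ reaches $h$ if and only if $s\in S_i(h)\times S_{-i}(h)$. Hence two unordered elements of $H_i(s_i)$ have disjoint sets $S_{-i}(\cdot)$.

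\subsection{Subjective models}\label{sec:models}

Utilities lie in a bounded interval, normalized to $[0,1]$, so that $V:=[0,1]^{I\times Z}$ is the set of utility profiles. For a compact metrizable space $X$, let $\mathcal K(X)$ be the set of pairs $(P,p)$ where $P\subseteq X$ is nonempty and closed and $p$ is a Borel probability with $p(P)=1$. With the Hausdorff topology for $P$ and the weak topology for $p$, this space is compact and metrizable. Let $M_i^0$ be a singleton and $M_i^{k+1}:=\mathcal K(V\times M_{-i}^k)$. Taking images of sets and measures gives projections $M_i^{k+1}\to M_i^k$.

\begin{definition}[Subjective models, standard models]
The space $M_i$ of \emph{subjective models} of player $i$ is the inverse limit of $(M_i^k)_{k\ge0}$, with projections $\pi^k$. It is identified with $\mathcal K(V\times M_{-i})$, so that $m_i$ consists of a \emph{possibility set} $P(m_i)$ and a \emph{prior} $p(m_i)$.

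A \emph{standard structure} is a product $T=\prod_iT_i$ of nonempty closed sets $T_i\subseteq M_i$ such that, for every $m_i\in T_i$, the projection of $P(m_i)$ on $M_{-i}$ is $T_{-i}$. Its elements $m\in T$ are \emph{standard models}.
\end{definition}

The identification is the usual homeomorphism \citep{mz,bd,mmp}. Indeed, a coherent sequence of compact sets is the sequence of projections of a unique compact set, and the same holds for measures by Kolmogorov's theorem. The limit measure is carried by the limit set if and only if this is so at each order. The natural map $\mathcal K(V\times M_{-i})\to M_i$ is therefore a continuous bijection of compact metrizable spaces. A player may abandon her prior during play, but she never looks outside her possibility set.

In \citet{pz}, a commonly known payoff structure has compact sets of states of nature $\theta_0$ and of types $t_j$. Associate with $t_i$, order by order, the model $\varphi_i(t_i)$ whose possibility set and prior are the images of the set of all $(\theta_0,t_{-i})$, and of $t_i$'s belief, under
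\[
(\theta_0,t_{-i})\longmapsto\big(u(\cdot,\theta_0,t_i,t_{-i}),\varphi_{-i}(t_{-i})\big).
\]
The maps $\varphi_i$ are continuous and their images form a standard structure. Conjectures can be pushed forward along these maps and lifted back, so extensive form and backward rationalizability are unaffected. The same construction applies to any compact continuous type space, and in particular to complete information. Their nonstandard models are obtained by letting $t_{-i}$ range over the types consistent with the perceptions that $i$ ascribes to her opponents.

Our setting differs from theirs in two ways. A player here may be uncertain about her opponents' perceptions. Our topology also records which utilities go with which models of the opponents, whereas theirs compares payoff structures through sets of utility profiles. The sequence in their main counterexample converges in our sense.

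\subsection{Conjectures and sequential rationality}

An \emph{explanation} of $h\in H_i$ is an element $\omega=(v,m_{-i},s_{-i})$ of $\Omega(m_i,h):=P(m_i)\times S_{-i}(h)$. For $h\ne h^0$, let $\Delta(m_i,h)$ be the set of all probabilities on $\Omega(m_i,h)$. The set $\Delta(m_i,h^0)$ of \emph{initial beliefs} consists of the probabilities on $\Omega(m_i,h^0)$ with marginal $p(m_i)$. Put
\[
U(s_i,\nu):=\int v_i(\zeta(s_i,s_{-i}))\,d\nu .
\]
A strategy is \emph{optimal at $h$} against $\nu$ if it maximizes $U(\cdot,\nu)$ over $S_i(h)$. For $h=h^0$ we call it a \emph{best reply}.

A \emph{conjecture} is a family $\mu=(\mu_h)_{h\in H_i}$ with $\mu_h\in\Delta(m_i,h)$ such that $\mu_{h'}$ is the conditional of $\mu_h$ whenever $h\prec h'$ and $\mu_h(\Omega(m_i,h'))>0$. Strategy $s_i$ is a \emph{sequential best reply} to $\mu$ if it is optimal against $\mu_h$ at every $h\in H_i(s_i)$.

\section{Solution concepts}\label{sec:concepts}

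\subsection{Robustness}

Let $W=(W_i)_{i\in I}$ be a profile of correspondences from models to strategies, identified with their graphs. An explanation \emph{lies in $W$} if $s_j\in W_j(m_j)$ for all $j\neq i$. A belief is \emph{concentrated on $W$} if it gives these explanations probability one. The set of outcomes at $m$ is $\zeta(W|m):=\zeta\big(\prod_iW_i(m_i)\big)$.

\begin{definition}[Robust solution concept]\label{def:robust}
A \emph{robust solution concept} is a profile of nonempty-valued correspondences $W_i:M_i\rightrightarrows S_i$ such that:
\begin{itemize}
\item[$(i)$] Each $W_i$ is upper hemicontinuous, that is, has a closed graph.
\item[$(ii)$] For every $m_i$ and every initial belief of $m_i$ concentrated on $W$, the set $W_i(m_i)$ contains at least one best reply.
\end{itemize}
It is \emph{sequentially rational} if every $s_i\in W_i(m_i)$ is a sequential best reply to some conjecture of $m_i$.
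\end{definition}

Condition $(ii)$ is the defining property of the prep sets of \citet{voorneveld}. If it fails, some player who trusts the theory strictly prefers to violate it. Some such condition is needed, since any constant correspondence satisfies $(i)$.

\subsection{Extensive form and backward rationalizability}

\begin{definition}[Extensive form rationalizability]
Fix a standard structure $T$ and let $F_i^0:=T_i\times S_i$. Let $s_i\in F_i^{k+1}(m_i)$ if $s_i$ is a sequential best reply to a conjecture $\mu$ such that, for all $\ell\le k$ and $h\in H_i$, the belief $\mu_h$ is concentrated on $F^\ell$ whenever some explanation of $h$ lies in $F^\ell$. Set $F_i:=\bigcap_kF_i^k$.
\end{definition}

Whenever we discuss backward rationalizability we assume, like \citet{pz}, that past actions are observed. Information sets are then histories. Let $s_i^h$ be the strategy obtained from $s_i$ by changing its actions before $h$ so as to allow $h$.

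\begin{definition}[Backward rationalizability]
Let $B_i^0:=M_i\times S_i$. Let $s_i\in B_i^{k+1}(m_i)$ if there is a conjecture $\mu$ such that, at every $h\in H_i$, the strategy $s_i^h$ is optimal against $\mu_h$ and, $\mu_h$-almost surely, each $s_j$ coincides from $h$ onward with a strategy in $B_j^k(m_j)$. Set $B_i:=\bigcap_kB_i^k$.\footnote{Requiring optimality only on $H_i(s_i)$ gives a larger correspondence, so Corollary \ref{cor:BI} also holds for that variant.}
\end{definition}

\subsection{Graded rationalizability}

We assign to each pair $(m_i,s_i)$ a \emph{grade}, to be read as the time at which it is eliminated. Grades truncated at $k$ are denoted by $r_i^k$. Start with $r_i^0:=0$. Given $(r_j^k)_{j\in I}$, grade player $i$'s explanations by $r^k(\omega):=\min_{j\ne i}r_j^k(m_j,s_j)$, and define the \emph{error} in round $k$ as
\begin{equation}\label{eq:error}
e_i^k(m_i,s_i):=\max_{h\in H_i(s_i)}\ \min_{\nu\in\Delta(m_i,h)}
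\Big\{\Big[\max_{b\in S_i(h)}U(b,\nu)-U(s_i,\nu)\Big]+\Big[\max_{\Omega(m_i,h)}r^k-\int r^k\,d\nu\Big]\Big\}.
\end{equation}
The first bracket is the payoff forgone by $s_i$. The second measures how far the belief is from using the best available explanations. Both are nonnegative. With $1/0:=\infty$, set
\[
r_i^{k+1}:=\min\Big\{k+1,\ \min_{\ell\le k}\big(\ell+1/e_i^\ell\big)\Big\}.
\]

\begin{definition}[Graded rationalizability]
The \emph{grade} is $r_i:=\inf_{\ell\ge0}(\ell+1/e_i^\ell)$. The set of \emph{graded rationalizable} strategies is
\[
G_i(m_i):=\{s_i\in S_i:r_i(m_i,s_i)=\infty\}.
\]
\end{definition}

Note that $r_i^k=\min\{r_i,k\}$. The grade of an explanation is $r(\omega):=\min_{j\ne i}r_j(m_j,s_j)$. Approximate optimality serves only to rank explanations. The strategies that survive are exactly optimal, and they obey a version of the best rationalization principle of \citet{bs}.

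\begin{proposition}[Best explanations]\label{prop:best}
Each grade $r_i:M_i\times S_i\to[0,\infty]$ is continuous, and each $G_i(m_i)$ is nonempty. Moreover, $s_i\in G_i(m_i)$ if and only if $s_i$ is a sequential best reply to a conjecture that, at every $h$, gives probability one to the explanations of $h$ with the highest grade.
\end{proposition}

\section{Results}\label{sec:results}

\subsection{Robustness of forward induction outcomes}

\begin{theorem}[Robust forward induction]\label{thm:upper}
Graded rationalizability is a sequentially rational robust solution concept, and $\zeta(G|m)=\zeta(F|m)$ at every standard model $m$.
\end{theorem}

Thus every profile of subjective models close enough to a standard model $m$ has all its graded rationalizable outcomes in $\zeta(F|m)$, whatever the players' disagreements.

Consider the main counterexample of \citet{pz}. Player 2 wrongly thinks that player 1's outside option is strictly dominant. In her eyes one way of entering loses an amount of order $1/n$, and the other loses an amount that does not vanish. Extensive form rationalizability discards both at once and leaves her free to expect either. Graded rationalizability discards the second much earlier. By Theorem \ref{thm:upper}, for large $n$ it predicts only the outcome of the benchmark game.

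\subsection{The strongest robust predictions}

\begin{theorem}[Forward induction outcomes cannot be robustly excluded]\label{thm:lower}
For every robust solution concept $W$ and every standard model $m$,
\[
\zeta(F|m)\subseteq\zeta(W|m).
\]
Consequently, $\zeta(F|m)=\zeta(G|m)=\bigcap_W\zeta(W|m)$, where $W$ ranges over all robust solution concepts.
\end{theorem}

Definition \ref{def:robust} mentions neither information sets nor belief revision in its conditions $(i)$ and $(ii)$. The theorem therefore characterizes forward induction outcomes by ex ante optimality and continuity alone. It has two further consequences.

\begin{corollary}[Forward induction refines backward induction]\label{cor:BI}
In games with observed actions, $\zeta(F|m)\subseteq\zeta(B|m)$ at every standard model $m$.
\end{corollary}

Given nonempty sets $N_j\subseteq M_j$, call $m_i$ \emph{simple} if $P(m_i)$ is a finite subset of $V\times N_{-i}$ and $p(m_i)$ has full support on it.

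\begin{corollary}[Equilibrium selections]\label{cor:eq}
Suppose that each $N_i$ contains all simple models of player $i$, and let $\sigma_i:N_i\to S_i$ prescribe a best reply to $\sigma_{-i}$ at each of them. Then, for every standard model $m$ and every $z\in\zeta(F|m)$, there are profiles $m^n\in\prod_iN_i$ with $m^n\to m$ and $\zeta(\sigma(m^n))=z$.
\end{corollary}

Hence no rule for selecting pure equilibria on such a domain can robustly exclude a forward induction outcome.

\subsection{Unique selections}

A robust solution concept is \emph{minimal} if it contains no other robust solution concept.

\begin{theorem}[Structure theorem]\label{thm:structure}
Every sequentially rational robust solution concept contains a minimal robust solution concept $W$. For every such $W$ and every player $i$:
\begin{itemize}
\item[$(i)$] $W_i$ is single-valued and locally constant on an open and dense subset of $M_i$.
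\item[$(ii)$] For every $m_i\in M_i$ and $s_i\in W_i(m_i)$ there are models $m_i^n\to m_i$ with $W_i(m_i^n)=\{s_i\}$.
\end{itemize}
If $W\subseteq G$, then in addition $\zeta(W|m)=\zeta(F|m)$ at every standard model $m$.
\end{theorem}

A minimal refinement of $G$ is thus robust and generically unique, admits unique selections at all models, and delivers the forward induction outcomes at all standard ones.

\subsection{Counterexample for backward rationalizability}

Consider the following variant of a game of \citet{reny}. Player 1 chooses \emph{Out} or \emph{In}. After \emph{In}, player 2 chooses $d$ or $a$. After $a$, player 1 chooses $D$ or $A$. After $A$, player 3 chooses $x$ or $y$. The other actions end the game. Utilities, before division by 4, are:
\[
\begin{array}{c|ccccc}
&\mathit{Out}&(\mathit{In},d)&(\mathit{In},a,D)&(\mathit{In},a,A,x)&(\mathit{In},a,A,y)\\\hline
\text{Player 1}&3&1&2&0&4\\
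\text{Player 2}&0&1&2&0&0\\
\text{Player 3}&0&0&0&1+\varepsilon&1
\end{array}
\]
For $|\varepsilon|<1$, let $m^\varepsilon$ be the corresponding complete information model. It is continuous in $\varepsilon$.

\begin{proposition}[Refining backward induction is not enough]\label{prop:example}
In this game $\zeta(F|m^0)=\zeta(G|m^0)=\{\mathit{Out}\}$, but every robust solution concept $W\subseteq B$ admits the outcome $(\mathit{In},a,A,y)$ at $m^0$.
\end{proposition}

To see this, note that $(\mathit{In},D)$ is eliminated in the first round of $F$ at $m^0$, while $(\mathit{In},A)$ is not. Player 2 then expects $A$ and chooses $d$, so player 1 chooses \emph{Out}. Now let $W\subseteq B$ be robust. For $\varepsilon>0$ backward induction prescribes $x$, $D$ and $a$. For $\varepsilon<0$ it prescribes $y$. Closedness gives $a\in W_2(m_2^0)$ and $y\in W_3(m_3^0)$. The only best reply to $(a,y)$ is $(\mathit{In},A)$, which must therefore belong to $W_1(m_1^0)$.

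The inclusion in Corollary \ref{cor:BI} can thus be strict. To attain the strongest robust predictions, player 2 must depart from backward induction when $\varepsilon>0$ is small. She reads entry as a bet on a tiny mistake by player 3, rather than as a large mistake by player 1.

\subsection{Discussion: Scope of the results}

There need not be a smallest robust set of outcomes at a nonstandard model. Let player 1 choose \emph{Out} or \emph{In}, after which player 2 chooses $a$ or $b$. Let $O$ and $O'$ be the open sets of models of player 1 at which \emph{Out} and \emph{In}, respectively, are strictly dominant throughout the possibility set. Prescribe \emph{Out} on $O$, \emph{In} on $O'$, and $a$ at the models of player 2 with $P(m_2)\subseteq V\times O$. Allow everything elsewhere. This is a robust solution concept, and so is its analogue with $b$. Their outcomes are disjoint when $m_1\in O'$ and $P(m_2)\subseteq V\times O$.

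Theorem \ref{thm:upper} remains true on any subspace of models. Theorems \ref{thm:lower} and \ref{thm:structure} use perturbations in which a player is uncertain about her opponents' perceptions. We do not claim them for the smaller space in which each player ascribes a single perception to each opponent. Corollary \ref{cor:eq} does not cover mixed equilibria.

\section{Related literature}\label{sec:lit}

The question, and the idea of perturbing persistent perceptions at higher orders, come from \citet{pz}. They show that forward induction outcomes can be uniquely selected when the perturbed players reason by forward induction. Theorem \ref{thm:lower} applies to every robust concept, however its players reason. Its proof borrows their device of breaking ties with a small bonus, along with the familiar device of giving small probabilities to surprises.

The structure theorems of \citet{wy}, \citet{penta12} and \citet{chen} perturb beliefs within a fixed rich payoff structure. We need no richness in the benchmark, but we also perturb possibility sets. \citet{penta13} and \citet{ctx} drop richness in static games and keep the payoff structure fixed. The critique of refinements by \citet{fkl} and \citet{df} relies on unlikely types with very different payoffs. Adding such types to a player's possibility set is not a small change in our topology.

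The idea that costlier mistakes are less likely goes back to \citet{myerson}. \citet{km} and \citet{gw} derive forward induction properties of equilibria from stability and invariance. Checking optimality one information set at a time, as in \eqref{eq:error}, follows \citet{sw}.

Under complete information, the outcome comparison between forward and backward induction, and the order independence behind it, are due to \citet{battigalli}, \citet{cm}, \citet{perea18a,perea18b} and \citet{catonini}. Proposition \ref{prop:order} below extends order independence to compact type structures by adapting Perea's argument of monotonicity on reachable histories. \citet{bc} prove a related monotonicity theorem under incomplete information, for restrictions on initial beliefs within a fixed payoff structure. \citet{cp} study backward rationalizability in depth. \citet{mp} construct a refinement of it with forward induction outcomes; Proposition \ref{prop:example} shows that a concept with these two properties cannot in general be robust.

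\appendix

\section{Proofs I: Auxiliary results}

\subsection{Conjectures and best replies}

If $s_i,b\in S_i(h)$, \emph{splicing} $b$ into $s_i$ at $h$ gives the strategy that follows $b$ at $h$ and its successors, and $s_i$ elsewhere. By perfect recall it yields the outcome of $b$ against $S_{-i}(h)$, and that of $s_i$ against all other profiles. For $A\subseteq S_i$, a strategy is \emph{$A$-optimal at $h$} against $\nu$ if it belongs to $A\cap S_i(h)$ and maximizes $U(\cdot,\nu)$ on this set.

A \emph{domain} is a nonempty set $\HH\subseteq H_i$ closed under predecessors. Conjectures on a domain are defined in the obvious way. Beliefs $\nu_h\in\Delta(m_i,h)$, $h\in\HH$, can be \emph{pasted} into a conjecture. Put $\mu_{h^0}:=\nu_{h^0}$. At any other $h$, condition the belief at the immediate predecessor if it gives $\Omega(m_i,h)$ positive probability, and put $\mu_h:=\nu_h$ otherwise.

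Pasting leaves a conjecture on a subdomain unchanged, so it can be used to extend conjectures. If all $\nu_h$ are concentrated on a fixed set, so are all $\mu_h$. If each $\nu_h$ is concentrated on the maximizers of a fixed function over $\Omega(m_i,h)$, so is each $\mu_h$, because the sets $\Omega(m_i,h)$ shrink along the tree.

\begin{lemma}\label{lem:br}
Let $\HH$ be a domain and let $A\subseteq S_i$ be nonempty and closed under splicing.
\begin{itemize}
\item[$(i)$] If $s_i$ is $A$-optimal against $\nu_h$ at every $h\in\HH\cap H_i(s_i)$, the same is true for the pasted beliefs $\mu_h$.
\item[$(ii)$] For every conjecture $\mu$ on $\HH$ there is a strategy $b$ that is $A$-optimal against $\mu_h$ at every $h\in\HH\cap H_i(b)$. Given $s_i\in S_i$, it can be chosen to \emph{favor} $s_i$: at each such $h\neq h^0$, we have $b(h)=s_i(h)$ whenever some strategy that is $A$-optimal at $h$ takes the action $s_i(h)$.
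\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, argue by induction along the tree. If $\mu_h$ is obtained by conditioning, an improvement at $h$ could be spliced into $s_i$, and this would be an improvement at the predecessor.

For $(ii)$, start with a strategy that is $A$-optimal at $h^0$ and visit the other $h\in\HH$, predecessors first. If the current strategy allows $h$, splice into it a strategy that is $A$-optimal at $h$, with action $s_i(h)$ if possible. This does not change the actions at the sets already visited. It does not lower the payoff at predecessors of $h$, by Bayes' rule, and it does not change the payoff at allowed sets unordered with $h$.
\end{proof}

\begin{lemma}\label{lem:cont}
For each $h$, the correspondence $m_i\mapsto\Delta(m_i,h)$ is continuous, with nonempty compact values.
\end{lemma}

\begin{proof}
Its graph is closed because $P$ and $p$ are continuous. For lower hemicontinuity, let $m_i^n\to m_i$ and $\nu\in\Delta(m_i,h)$. If $h\ne h^0$, approximate $\nu$ by a finitely supported belief and move its atoms to nearest points of $P(m_i^n)$, keeping the strategies. If $h=h^0$, write $\nu=p(m_i)\otimes q$ for a kernel $q$ from $V\times M_{-i}$ to $S_{-i}$, and approximate $q$ in $L^1(p(m_i))$ by a continuous kernel $q'$. Then $p(m_i^n)\otimes q'\to p(m_i)\otimes q'$, which is close to $\nu$.
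\end{proof}

\subsection{Order independence}\label{app:order}

Fix a standard structure $T$. A \emph{restriction} is a profile $X$ of closed sets $X_i\subseteq T_i\times S_i$ with nonempty sections $X_i(m_i)$. Put $\zeta(X):=\bigcup_{m\in T}\zeta(X|m)$. A statement about outcomes holds \emph{against $X$} if it holds against every $s_{-i}$ whose components lie in the projections of the $X_j$ on $S_j$.

Let $\HH_i(X)$ be the domain of those $h$ for which $S_{-i}(h)$ contains such a profile. Since $P(m_i)$ projects onto $T_{-i}$, these are exactly the $h$ at which $\Delta(m_i,h)$ contains a belief concentrated on $X$, whichever $m_i\in T_i$ we take. This is where standardness is used.

Let $S_i[X]$ be the set of strategies whose outcomes against $X$ all lie in $\zeta(X)$. It is nonempty and closed under splicing. It depends only on $\zeta(X)$, by the following description.

\begin{itemize}
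\item[(C)] $s_i\in S_i[X]$ if and only if, at each information set $h\in H_i(s_i)$ crossed by a play in $\zeta(X)$, the action $s_i(h)$ is taken in some play in $\zeta(X)$.
\end{itemize}

For necessity, if a profile $x$ from $X$ crosses $h$, then $\zeta(s_i,x_{-i})\in\zeta(X)$ takes $s_i(h)$ at $h$. For sufficiency, fix $x_{-i}$ from $X$ and let $h_1\prec\dots\prec h_n$ be $i$'s information sets along $\zeta(s_i,x_{-i})$. Suppose that some $x_i$ from $X$ agrees with $s_i$ at $h_1,\dots,h_\ell$, which is trivial for $\ell=0$. If $\ell<n$, then $(x_i,x_{-i})$ crosses $h_{\ell+1}$, so some play in $\zeta(X)$ takes $s_i(h_{\ell+1})$ there. By perfect recall, the strategy of $i$ behind that play agrees with $s_i$ at $h_1,\dots,h_{\ell+1}$. At $\ell=n$ we obtain $\zeta(s_i,x_{-i})\in\zeta(X)$.

A pair $(m_i,s_i)\in T_i\times S_i$ is \emph{$A$-justified by $X$} if, at every $h\in H_i(s_i)\cap\HH_i(X)$, the strategy $s_i$ is $A$-optimal against some belief in $\Delta(m_i,h)$ concentrated on $X$. For $A=S_i$ we say \emph{justified}.

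\begin{definition}[Elimination sequence]
An \emph{elimination sequence} is a decreasing sequence of restrictions $(X^k)_{k\ge0}$ with $X_i^0=T_i\times S_i$ such that:
\begin{itemize}
\item[\textup{(E)}] If $(m_i,s_i)$ is justified by $X^k$, then some $b\in X_i^{k+1}(m_i)$ has the same outcomes as $s_i$ against $X^k$.
\end{itemize}
It is \emph{complete} if every element of $X^\infty:=\bigcap_kX^k$ is justified by $X^\infty$.
\end{definition}

\begin{proposition}\label{prop:order}
If $(X^k)$ and $(Y^k)$ are elimination sequences and $(X^k)$ is complete, then $\zeta(X^\infty|m)\subseteq\zeta(Y^\infty|m)$ for every $m\in T$.
\end{proposition}

For restrictions $D,E$ and a set $Z'\subseteq Z$, write $D\sqsubseteq_{Z'}E$ if for every $j$ and $(m_j,s_j)\in D_j$ there is $s_j'\in E_j(m_j)$ with $Z(s_j')\cap Z'=Z(s_j)\cap Z'$. This relation is preserved when $Z'$ shrinks. The following facts are immediate from \eqref{eq:allow}.

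\begin{itemize}
\item[(a)] If $D\sqsubseteq_{Z'}E$ and $Z'$ contains $\zeta(D)$ or $\zeta(E)$, then $\zeta(D|m)\subseteq\zeta(E|m)$ for all $m\in T$.
\item[(b)] Strategies $b$ and $s_i$ with the same outcomes against $D$ satisfy $Z(b)\cap\zeta(D)=Z(s_i)\cap\zeta(D)$.
\item[(c)] If $Z(b)\cap\zeta(D)=Z(s_i)\cap\zeta(D)$ for some $(m_i,s_i)\in D_i$, then $b\in S_i[D]$.
\end{itemize}

Let $\Phi(X)_i$ be the set of pairs that are $S_i[X]$-justified by $X$. Its sections are nonempty by Lemma \ref{lem:br}$(ii)$, and it is closed by Lemma \ref{lem:cont} and compactness. So $\Phi(X)$ is a restriction.

\begin{lemma}\label{lem:lift}
Let $D\sqsubseteq_{\zeta(D)}E$, and let $A$ be $S_i$ or $S_i[E]$. Suppose that $b\in S_i[D]$ whenever a pair $(m_i,b)$ is $A$-justified by $E$. Then, for every $(m_i,s_i)\in\Phi(D)_i$, there is a strategy $b$ with the same outcomes as $s_i$ against $D$ such that $(m_i,b)$ is $A$-justified by $E$.
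\end{lemma}

\begin{proof}
Let $\HH:=H_i(s_i)\cap\HH_i(D)$. By Lemma \ref{lem:br}$(i)$ there is a conjecture $\mu$ on $\HH$, concentrated on $D$, against which $s_i$ is $S_i[D]$-optimal throughout $\HH$.

In each explanation lying in $D$, replace every $s_j$ by the first $s_j'\in E_j(m_j)$, in a fixed order, with $Z(s_j')\cap\zeta(D)=Z(s_j)\cap\zeta(D)$. This map is Borel. By \eqref{eq:allow} it does not change the outcome of any strategy in $S_i[D]$. Applying this to $s_i$ shows that it does not change whether a given $h\in\HH$ is allowed. The images $\mu_h'$ of the $\mu_h$ therefore form a conjecture on $\HH$, concentrated on $E$, and
\begin{equation}\label{eq:same}
U(c,\mu_h')=U(c,\mu_h)\qquad\text{for all }c\in S_i[D]\text{ and }h\in\HH.
\end{equation}
Extend $\mu'$ to a conjecture on $\HH_i(E)$ concentrated on $E$. Let $b$ be given by Lemma \ref{lem:br}$(ii)$ for $\mu'$ and $A$, favoring $s_i$. Then $(m_i,b)$ is $A$-justified by $E$, so $b\in S_i[D]$.

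Some $\tilde s_i\in A$ agrees with $s_i$ on $\HH$. This is trivial if $A=S_i$. If $A=S_i[E]$, the actions of $s_i$ on $\HH$ are taken in plays in $\zeta(D)$, and $\zeta(D)\subseteq\zeta(E)$ by (a); the remaining actions can then be chosen to satisfy (C) for $E$. The strategy $\tilde s_i$ has the same outcomes as $s_i$ against $D$, so it belongs to $S_i[D]$.

Suppose that $h\in\HH$ is a first information set at which $b$ and $s_i$ differ. Then $b$ allows $h$ and, by \eqref{eq:same},
\[
U(b,\mu_h')=U(b,\mu_h)\le U(s_i,\mu_h)=U(\tilde s_i,\mu_h').
\]
So $\tilde s_i$ is $A$-optimal at $h$ against $\mu'_h$. Since $b$ favors $s_i$, we get $b(h)=s_i(h)$, a contradiction. Thus $b$ agrees with $s_i$ on $\HH$, and the two have the same outcomes against $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
Write $E\rhd D$ if $\Phi(E)\sqsubseteq_{\zeta(D)}D\sqsubseteq_{\zeta(D)}E$. By (a), this implies
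\begin{equation}\label{eq:sandwich}
\zeta(\Phi(E)|m)\subseteq\zeta(D|m)\subseteq\zeta(E|m)\qquad\text{for all }m\in T.
\end{equation}

\emph{Step 1: $E\rhd D$ implies $D\rhd\Phi(E)$.} By (c), the hypothesis of Lemma \ref{lem:lift} holds with $A=S_i[E]$. The lemma and (b) give $\Phi(D)\sqsubseteq_{\zeta(D)}\Phi(E)$. We also have $\Phi(E)\sqsubseteq_{\zeta(D)}D$. By \eqref{eq:sandwich}, the subscript $\zeta(D)$ can be replaced by $\zeta(\Phi(E))$ in both relations.

Iterating gives $E\rhd D\rhd\Phi(E)\rhd\Phi(D)\rhd\Phi^2(E)\rhd\cdots$, and outcomes decrease along this chain. Hence, with
\[
L(X|m):=\bigcap_{n\ge0}\zeta(\Phi^n(X)|m),
\]
the relation $E\rhd D$ implies $L(E|m)=L(D|m)$.

\emph{Step 2: every elimination sequence satisfies $X^k\rhd X^{k+1}$.} By (E) and $X^{k+1}\subseteq X^k$, strategies justified by $X^k$ belong to $S_i[X^k]$. So Lemma \ref{lem:lift} applies with $D=E=X^k$ and $A=S_i$. Together with (E), it gives for each $(m_i,s_i)\in\Phi(X^k)_i$ a strategy in $X_i^{k+1}(m_i)$ with the same outcomes against $X^k$. By (b), $\Phi(X^k)\sqsubseteq_{\zeta(X^{k+1})}X^{k+1}$. The other relation follows from $X^{k+1}\subseteq X^k$.

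It follows that $L(X^k|m)=L(Y^k|m)=:L(m)$ does not depend on $k$ or on the sequence. The finite sets $Y_i^k(m_i)$ are eventually constant, so $L(m)\subseteq\zeta(Y^\infty|m)$.

\emph{Step 3: $\zeta(X^\infty|m)\subseteq L(m)$.} By compactness, the projections of $X_i^k$ and $X_i^\infty$ on $S_i$ coincide for large $k$. Fix $k$ with $\zeta(X^k)=\zeta(X^\infty)$. We show by induction on $n$ that $E:=\Phi^n(X^k)$ satisfies $X^\infty\subseteq E$ and $\zeta(E)=\zeta(X^\infty)$.

Assume this for $n$, and let $(m_i,s_i)\in X_i^\infty$. By (C), $s_i\in S_i[X^\infty]=S_i[E]$. Each $h\in H_i(s_i)\cap\HH_i(E)$ is then crossed by a play in $\zeta(E)=\zeta(X^\infty)$, so $h\in\HH_i(X^\infty)$. By completeness, $s_i$ is optimal at $h$ against a belief concentrated on $X^\infty\subseteq E$. Hence $X^\infty\subseteq\Phi(E)$. Steps 1 and 2 give $\zeta(\Phi(E))\subseteq\zeta(E)$, which completes the induction. Therefore $\zeta(X^\infty|m)\subseteq L(X^k|m)=L(m)$.
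\end{proof}

\section{Proofs II: Main results}

\subsection{Proposition \ref{prop:best}}

Suppose that $r^k$ is continuous. Then $\max_{\Omega(m_i,h)}r^k$ is continuous in $m_i$, because $P$ is Hausdorff continuous. By Lemma \ref{lem:cont} and the maximum theorem, $e_i^k$ is continuous. By induction all the functions $r_i^k=\min\{r_i,k\}$ are continuous, and hence so is $r_i$.

A maximizer of $r^k$ over $\Omega(m_i,h)$ also maximizes $r^\ell=\min\{r^k,\ell\}$ for $\ell\le k$. This gives the following fact.

\begin{itemize}
\item[$(*)$] If $s_i$ is a sequential best reply to a conjecture concentrated at each $h$ on the maximizers of $r^k$, then $e_i^\ell(m_i,s_i)=0$ for all $\ell\le k$, and so $r_i(m_i,s_i)\ge k+1$.
\end{itemize}

Suppose that every model of every player has a strategy of grade at least $k$. Then each $m_i$ has an initial belief concentrated on $\{r^k=k\}$. Paste it with point masses on maximizers of $r^k$ at the other $h$. By Lemma \ref{lem:br}$(ii)$ and $(*)$, $m_i$ has a strategy of grade at least $k+1$. By induction and finiteness of $S_i$, the set $G_i(m_i)$ is nonempty.

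Maximizers of $r$ maximize every $r^k$, so $(*)$ proves the ``if'' part. Conversely, let $s_i\in G_i(m_i)$ and $h\in H_i(s_i)$. The beliefs at which both brackets in \eqref{eq:error} vanish form nonempty compact sets that decrease with $k$. A belief in their intersection makes $s_i$ optimal and is concentrated on the maximizers of $r$. Paste these beliefs with point masses on maximizers of $r$ outside $H_i(s_i)$, and apply Lemma \ref{lem:br}$(i)$.\qed

\subsection{Theorem \ref{thm:upper}}

By Proposition \ref{prop:best}, $G$ is nonempty-valued, closed and sequentially rational. An initial belief concentrated on $G$ gives probability one to grade $\infty$, so it extends to a conjecture concentrated at each $h$ on the highest grade. A sequential best reply to this conjecture belongs to $G_i(m_i)$. Thus $G$ is a robust solution concept.

Fix a standard structure $T$ and let $G_i^k:=\{(m_i,s_i)\in T_i\times S_i:r_i(m_i,s_i)\ge k\}$. By Proposition \ref{prop:order}, it suffices to show that $(G^k)$ and $(F^k)$ are complete elimination sequences.

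\emph{Restrictions.} Both sequences decrease, and each $G^k$ is a restriction by Proposition \ref{prop:best}. Suppose that $F^0,\dots,F^k$ are restrictions. Let $\ell(h)$ be the largest $\ell\le k$ with $h\in\HH_i(F^\ell)$. By pasting and Lemma \ref{lem:br}$(i)$, we have $s_i\in F_i^{k+1}(m_i)$ if and only if $s_i$ is optimal at each $h\in H_i(s_i)$ against some belief in $\Delta(m_i,h)$ concentrated on $F^{\ell(h)}$. Since $\ell(h)$ does not depend on $m_i$, this condition is closed. The sections are nonempty by Lemma \ref{lem:br}$(ii)$.

\emph{Property} (E). For $X^k=G^k$ let $\rho:=r^k$. For $X^k=F^k$ let $\rho(\omega)$ be the largest $\ell\le k$ such that $\omega$ lies in $F^\ell$. In both cases $\rho\le k$, with equality on $X^k$. Also, every sequential best reply to a conjecture concentrated at each $h$ on the maximizers of $\rho$ belongs to $X^{k+1}$, by $(*)$ or by the definition of $F$.

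Let $(m_i,s_i)$ be justified by $X^k$. Paste the justifying beliefs with point masses on maximizers of $\rho$ at all other $h\in H_i$, and take a sequential best reply $b$ favoring $s_i$. Then $b\in X_i^{k+1}(m_i)$. By Lemma \ref{lem:br}$(i)$, $s_i$ is optimal throughout $H_i(s_i)\cap\HH_i(X^k)$, so $b$ agrees with $s_i$ there. This proves (E).

\emph{Completeness.} Let $(m_i,s_i)\in X_i^\infty$ and $h\in H_i(s_i)\cap\HH_i(X^\infty)$. In both cases, for each $k$, the set of beliefs in $\Delta(m_i,h)$ that are concentrated on $X^k$ and make $s_i$ optimal is nonempty and compact. These sets decrease, and a belief in their intersection is concentrated on $X^\infty$.\qed

\subsection{Theorem \ref{thm:lower}}

Adding to each $W_i(m_i)$ all strategies that are realization equivalent to one of its elements changes neither robustness nor outcomes. We assume that this has been done. Given $s_i$ and $\eta\in[0,1]$, let $\beta^\eta:V\to V$ replace $v_i$ by $(1-\eta)v_i+\eta\mathbf 1_{Z(s_i)}$.

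\medskip
\emph{Step 1: every strategy is allowed at some model.} Let $\Sigma_j:=\bigcup_{m_j}W_j(m_j)$. Given $s_i$, build a model with a finite possibility set on which $v_i=\mathbf 1_{Z(s_i)}$, and with an initial belief that is concentrated on $W$ and gives positive probability to every profile in $\Sigma_{-i}$. Some $b(s_i)\in\Sigma_i$ is a best reply. Like $s_i$, it earns 1, so all its outcomes against $\Sigma_{-i}$ lie in $Z(s_i)$.

For any profile $s$, the outcome of $(b(s_j))_{j\in I}$ thus lies in every $Z(s_j)$, and equals $\zeta(s)$ by \eqref{eq:allow}. Hence $Z(s_i)\subseteq Z(b(s_i))$. By \eqref{eq:allow} again, $s_i$ and $b(s_i)$ are realization equivalent. So $\Sigma_i=S_i$.

\medskip
\emph{Step 2: a sequence of restrictions.} Fix a standard structure $T$ and define
\[
X_i^k:=\big\{(m_i,s_i)\in T_i\times S_i:\ s_i\in W_i(m_i')\text{ for some }m_i'\in M_i\text{ with }\pi^k(m_i')=\pi^k(m_i)\big\}.
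\]
These sets decrease, have nonempty sections and are closed by compactness. By Step 1, $X_i^0=T_i\times S_i$. Since $W_i$ is closed, $X_i^\infty(m_i)=W_i(m_i)$. We know that $(F^k)$ is a complete elimination sequence, so by Proposition \ref{prop:order} it remains to verify (E) for $(X^k)$.

\medskip
\emph{Step 3: the perturbed models.} Let $(m_i,s_i)$ be justified by $X^k$ and put $\HH:=H_i(s_i)\cap\HH_i(X^k)$. Take a conjecture $\mu$ on $\HH$, concentrated on $X^k$, against which $s_i$ is optimal throughout $\HH$. Let $|h|$ be the number of strict predecessors of $h$ in $H_i$. For $\delta\in(0,1)$, let $\nu^\delta$ be the probability proportional to
\[
\sum_{h\in\HH}\delta^{|h|}\mu_h,
\]
and let $\nu^0:=\mu_{h^0}$.

A continuous surjection between compact metric spaces has a Borel right inverse. Hence there are Borel maps $f_j:X_j^k\to M_j$ with $s_j\in W_j(f_j(m_j,s_j))$ and $\pi^k(f_j(m_j,s_j))=\pi^k(m_j)$. Let $\nu^{\eta,\delta}$ be the image of $\nu^\delta$ under
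\[
(v,m_{-i},s_{-i})\longmapsto\big(\beta^\eta(v),(f_j(m_j,s_j))_{j\ne i},s_{-i}\big).
\]
Let $m_i^{\eta,\delta}$ be the model whose prior is the marginal of $\nu^{\eta,\delta}$ and whose possibility set is the compact set
\[
\big\{(\beta^\eta(v),m_{-i}'):\ \pi^k(m_{-i}')=\pi^k(m_{-i})\text{ for some }m_{-i}\text{ with }(v,m_{-i})\in P(m_i)\big\}.
\]
Then $\nu^{\eta,\delta}$ is an initial belief of $m_i^{\eta,\delta}$ concentrated on $W$. Moreover, $m_i^{\eta,\delta}\to m_i^{0,0}$ as $(\eta,\delta)\to(0,0)$, and $\pi^{k+1}(m_i^{0,0})=\pi^{k+1}(m_i)$.

\medskip
\emph{Step 4: best replies.} Let $0<\delta<\eta/|H_i|$, and let $b\in W_i(m_i^{\eta,\delta})$ be a best reply to $\nu^{\eta,\delta}$. We claim that $b$ agrees with $s_i$ on $\HH$. Otherwise, let $h\in\HH$ be a first information set at which they differ.

Consider the restriction of $\sum_{h'\in\HH}\delta^{|h'|}\mu_{h'}$ to $\Omega(m_i,h)$. The terms with $h'\preceq h$ are multiples of $\mu_h$, with total mass at least $\delta^{|h|}$. Those with $h'\succ h$ have total mass at most $|H_i|\delta^{|h|+1}$. Those with $h'$ unordered with $h$ vanish. Hence $h$ has positive probability under $\nu^\delta$, and the conditional is $(1-\kappa)\mu_h+\kappa\nu'$ for some probability $\nu'$ and some $\kappa\le|H_i|\delta<\eta$.

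Splice $s_i$ into $b$ at $h$. Conditional on $h$, this loses at most $\kappa$ in the original utilities, since $s_i$ is optimal against $\mu_h$. It gains the bonus $\eta$, since the plays of $s_i$ lie in $Z(s_i)$ and the plays of $b$ through $h$ do not. The net conditional gain is at least $\eta-(1-\eta)\kappa>0$. This contradicts the choice of $b$ and proves the claim.

Now let $\eta\to0$ with $0<\delta<\eta/|H_i|$, along a sequence on which $b$ is constant. Closedness gives $b\in W_i(m_i^{0,0})$, so $b\in X_i^{k+1}(m_i)$. By the claim, $b$ has the same outcomes as $s_i$ against $X^k$. This proves (E) and the inclusion. The last assertion of the theorem follows from Theorem \ref{thm:upper}.\qed

\subsection{Corollaries \ref{cor:BI} and \ref{cor:eq}}

\begin{proof}[Proof of Corollary \ref{cor:BI}]
By Theorem \ref{thm:lower}, it suffices to show that $B$ is a robust solution concept on our space. The sets $B^k$ decrease, by induction. They are closed, also by induction: along a convergent sequence of models the justifying conjectures have a convergent subsequence, and Bayes' rule, optimality and concentration on a closed set pass to the limit.

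Let $Y$ be closed and nonempty-valued, and take an initial belief concentrated on $Y$. At each other $h$, take a point mass on an explanation with $s_j=y_j^h$ for some $y_j\in Y_j(m_j)$. Pasting gives a conjecture under which, at every $h$, the opponents continue according to $Y$. Backward recursion gives a strategy $b$ such that $b^h$ is optimal at every $h$. With $Y=B^k$, this shows that $B^{k+1}$ is nonempty-valued, and hence so is $B$. With $Y=B$, it gives a best reply that belongs to every $B_i^{k+1}(m_i)$.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $N_i\subseteq M_i$ be nonempty, let $\sigma_i:N_i\to S_i$, and let $\bar\sigma_i$ be the closure of the graph of $\sigma_i$. Suppose that, at every simple $m_i$, the set $\bar\sigma_i(m_i)$ contains a best reply to $\sigma_{-i}$. Then each $N_i$ is dense and $\bar\sigma$ is a robust solution concept.
\end{lemma}

\begin{proof}
By hypothesis, simple models lie in the closure of $N_i$. Suppose that $\pi^k(N_j)$ is dense in $\pi^k(M_j)$ for all $j$, which is trivial for $k=0$. Approximating sets and measures by finite ones shows that the order $k+1$ projections of simple models are dense in $\pi^{k+1}(M_i)$. Hence so is $\pi^{k+1}(N_i)$. By induction $N_i$ is dense, and $\bar\sigma_i$ is nonempty-valued.

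Let $\nu$ be an initial belief of $m_i$ concentrated on $\bar\sigma$. Choose finitely supported $\nu^n\to\nu$ whose atoms have the form $(v,m_{-i},\sigma_{-i}(m_{-i}))$ with $m_{-i}\in N_{-i}$ and lie within $1/n$ of the support of $\nu$. By density we can add atoms of the same form, with total mass $1/n$, so that the projections of the supports converge to $P(m_i)$. After normalization this defines simple models $m_i^n\to m_i$. Some $b$ belongs to $\bar\sigma_i(m_i^n)$ and is a best reply to $\nu^n$ for infinitely many $n$. Then $b\in\bar\sigma_i(m_i)$, and $b$ is a best reply to $\nu$.
\end{proof}

Corollary \ref{cor:eq} follows by applying Theorem \ref{thm:lower} to $\bar\sigma$.

\subsection{Theorem \ref{thm:structure}}

Since strategy sets are finite, the intersection of a chain of robust solution concepts is a robust solution concept. Zorn's lemma gives a minimal one, $W$, inside the given concept, and $W$ inherits sequential rationality. Let $N_i$ be the open set of models around which $W_i$ is a constant singleton, and let $\sigma_i(m_i)$ be its element.

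\medskip
\emph{Step 1: trimming.} Let $O\subseteq M_i$ be nonempty and open, and let $Q\subseteq S_i$. Suppose that, for every $m_i\in O$, the set $W_i(m_i)$ meets $Q$ and every element of $Q$ is a best reply to every initial belief concentrated on $W$. We claim that $\sigma_i(m_i)\in Q$ for some $m_i\in O\cap N_i$.

The finitely many relatively closed sets $\{m_i\in O:b\in W_i(m_i)\}$, $b\in Q$, cover $O$. So one of them contains a nonempty open set $O'$. Replace $W_i$ by $\{b\}$ on $O'$. The graph remains closed. Condition $(ii)$ of Definition \ref{def:robust} holds on $O'$ by the choice of $Q$, and it holds elsewhere because there are now fewer beliefs to consider. By minimality, $W_i$ was already equal to $\{b\}$ on $O'$.

\medskip
\emph{Step 2: $N_i$ is nonempty.} Fix $s_i$, and let $O$ be the set of models whose possibility sets contain only utilities with $\|v_i-\mathbf 1_{Z(s_i)}\|_\infty<1/2$. On $O$, every sequential best reply agrees with $s_i$ on $H_i(s_i)$: at a first difference it would earn less than $1/2$, while $s_i$ earns more. Thus $W_i(m_i)$ lies in the realization equivalence class $Q$ of $s_i$. Since $W_i(m_i)$ contains a best reply to each initial belief concentrated on $W$, Step 1 applies.

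\medskip
\emph{Step 3: simple models.} Let $m_i$ be simple with respect to $(N_j)_{j\in I}$, and let $s_i$ be a best reply to $\sigma_{-i}$ at $m_i$. Let $\Sigma$ be the set of profiles that $\sigma_{-i}$ prescribes on $P(m_i)$. Let $Q$ be the set of strategies with the same outcomes as $s_i$ against $\Sigma$.

For $\eta\in(0,1)$, let $m_i^\eta$ be obtained from $m_i$ by applying $\beta^\eta$ to the utilities. By \eqref{eq:allow} and full support, any strategy outside $Q$ leaves $Z(s_i)$ with positive probability. It is therefore strictly worse than $s_i$ at $m_i^\eta$.

For $m_i'$ close to $m_i^\eta$, the possibility set lies in $V\times N_{-i}$ and $\sigma_{-i}$ maps it into $\Sigma$, because $\sigma_{-i}$ is locally constant. So $m_i'$ has a unique initial belief concentrated on $W$, and expected payoffs under this belief are continuous in $m_i'$. On a small neighborhood of $m_i^\eta$, the set of best replies is thus exactly $Q$. Step 1 applies to all such neighborhoods and shows that $\bar\sigma_i(m_i^\eta)$ meets $Q$. Letting $\eta\to0$, we find that $\bar\sigma_i(m_i)$ meets $Q$.

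\medskip
\emph{Step 4: conclusion.} By Steps 2 and 3, Lemma \ref{lem:closure} applies. So $N_i$ is dense, which is $(i)$, and $\bar\sigma\subseteq W$ is a robust solution concept. Minimality gives $W=\bar\sigma$, which implies $(ii)$. If $W\subseteq G$, Theorems \ref{thm:upper} and \ref{thm:lower} give
\[
\zeta(F|m)\subseteq\zeta(W|m)\subseteq\zeta(G|m)=\zeta(F|m)
\]
at every standard model $m$.\qed

\end{document}
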